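\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}\newcommand{\Z}{\mathbb Z}\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathcal A}\newcommand{\m}{\mathfrak m}\newcommand{\eps}{\varepsilon}
\newcommand{\Ran}{\operatorname{Ran}}\newcommand{\Img}{\operatorname{Im}}
\newenvironment{proof}{\noindent\textbf{Proof.} }{\hfill$\blacksquare$\medskip}

\begin{document}
\title{Spectra of open waveguides of arbitrary direction in periodic media.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider formally self-adjoint elliptic systems with measurable coefficients in a periodically perforated space $\R^d$, $d\ge2$, whose cells along a ray are replaced by foreign ones. For $d=2$ and a rational direction, Cardone, Nazarov and Taskinen showed that this adds at most countably many segments to the essential spectrum. We give a formula for the essential spectrum in every dimension and direction, and we prove that the added part consists of at most countably many pass bands and a set of Lebesgue measure zero. Neither component can be omitted. A planar scalar problem has guided spectrum of Cantor type and measure zero at every irrational slope in $(0,1)$, while for systems a waveguide of any direction can fill all spectral gaps.

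\medskip
Keywords: open waveguide, irrational direction, essential spectrum, Cantor spectrum

\medskip
MSC: 35P05, 47A10, 78A50
\end{abstract}

\section{Introduction.}

\subsection{Preamble.}

A row of foreign inclusions in a periodic composite can guide waves at frequencies which the composite itself does not transmit. For a semi-infinite periodic row in a doubly periodic plane, Cardone, Nazarov and Taskinen \cite{CNT} proved that
\begin{equation}\label{old}
\sigma_{es}(\A)=\sigma(\A^0)\cup\sigma^\sharp .
\end{equation}
Here $\A^0$ and $\A$ are the operators of the intact and the perturbed medium. The set $\sigma^\sharp$ is the union of the discrete spectra of model problems in a strip, and it consists of at most countably many segments. Two cases are explicitly left open in \cite[\S\S1.5, 4.4]{CNT}: rows of irrational slope, and semi-infinite cylinders in a triply periodic space.

We treat all dimensions and directions. Theorem \ref{thF} extends the formula (\ref{old}). Our main result, Theorem \ref{thM}, extends the description by segments: it remains true up to a set of measure zero. Theorems \ref{thC} and \ref{thB} show that both the null set and the segments occur for irrational directions.

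\subsection{Media composed of cells.}

Let $d\ge2$, $x=(x_1,x')$ and $\mathbf Q=(0,1)^d$. We fix finitely many \emph{cell types} $s=0,1,\dots,s_*$. Type $s$ consists of a Lipschitz domain $\mathbf Q\setminus\overline{\vartheta^s}$, where $\overline{\vartheta^s}\subset\mathbf Q$ may be empty, and of a bounded, measurable, Hermitian, uniformly positive definite matrix function $A^s$ on it. As in \cite{CNT}, $D(\nabla)$ is an algebraically complete matrix of homogeneous first-order operators with constant coefficients, acting on $n$-component functions. We use only the resulting Korn inequality on each cell \cite[\S3.7]{Nec},
\[
\|u;H^1\|\le C\big(\|D(\nabla)u;L^2\|+\|u;L^2\|\big).
\]

A \emph{medium} is a map $\m:\Z^d\to\{0,\dots,s_*\}$. Placing a cell of type $\m(a)$ in each cube $a+\mathbf Q$ gives a domain $\Omega_\m$ and a matrix $A$. We put
\[
\langle K_\m(\lambda)u,v\rangle=(AD(\nabla)u,D(\nabla)v)_{\Omega_\m}-\lambda(u,v)_{\Omega_\m},\qquad u,v\in V=H^1(\Omega_\m)^n,
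\]
and use $\langle K_\m(-1)u,v\rangle$ as the scalar product in $V$. Let $\A_\m\ge0$ be the operator in $L^2(\Omega_\m)^n$ of this Neumann problem. Then $K_\m(\lambda):V\to V^*$ is invertible exactly when $\lambda\notin\sigma(\A_\m)$. A \emph{solution} is a locally $H^1$ weak solution of $K_\m(\lambda)u=0$. The purely periodic medium $\m\equiv0$ has the operator $\A^0$, and cells of non-zero type are called \emph{foreign}.

\subsection{Open waveguides.}

Let $\alpha\in\R^{d-1}$. An \emph{open waveguide} of direction $(1,\alpha)$ is a medium whose foreign cells $a=(j,a')$ lie in a semi-cylinder $j\ge0$, $|a'-j\alpha|\le h$. Its operator is denoted by $\A$. Every direction has this form after a permutation and reflection of the axes. The waveguide is \emph{straight} if
\begin{equation}\label{straight}
\m(j,a')=\tau(a'-j\alpha),\qquad j\ge0,
\end{equation}
where the cross-section $\tau:\R^{d-1}\to\{0,\dots,s_*\}$ has bounded support and semi-algebraic level sets. For example, one may replace all cells which meet a ray, or all cells whose centres lie in a circular or polygonal semi-cylinder. After enlarging the period, the waveguide of \cite{CNT} is straight with $\alpha=0$, apart from finitely many cells.

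Put $b_j=\lfloor j\alpha\rfloor$, componentwise. We describe the layer $j<x_1<j+1$ by the \emph{letter}
\[
w_j=\big(\m(j,b_j+\cdot),\ b_{j+1}-b_j\big),\qquad j\ge0,
\]
which belongs to a finite alphabet. A \emph{word} $I$ is a finite block of consecutive letters $w_j$, and $|I|$ is its length. Conversely, any finite or two-sided sequence of letters defines a medium up to a translation: the layers are stacked with the prescribed displacements, and all other cells have type $0$. For two-sided sequences we normalize $b_0=0$.

\subsection{Discussion of the results.}

In Section \ref{s23} we repeat a piece of the waveguide periodically, so that the words of length $L$ in the new medium are exactly those which occur infinitely often in the old one. Let $\sigma_L^\sharp$ be the union of the discrete spectra of its Floquet model problems. For every open waveguide,
\begin{equation}\label{new}
\sigma_{es}(\A)=\sigma(\A^0)\cup\big\{\lambda:\operatorname{dist}(\lambda,\sigma^\sharp_L)\to0\text{ as }L\to\infty\big\},
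\end{equation}
with error $O(1/L)$. For every straight waveguide,
\begin{equation}\label{main}
\sigma_{es}(\A)=\sigma(\A^0)\cup\mathcal O\cup\mathcal Z,\qquad \mathcal O\text{ open},\quad|\mathcal Z|=0,
\end{equation}
and for $\lambda\in\mathcal O$ there are bounded guided waves which carry energy. In particular, guided spectrum without interior points has measure zero. There is no arithmetic condition on $\alpha$, no small parameter and no restriction on the number of modes.

Formula (\ref{new}) is the elementary part. Its proof adapts the localization arguments of the limit operator method \cite{LS,RRS} and the periodic approximations of \cite{BBC,BBD}. Those methods do not describe the limit set.

The closest predecessors of (\ref{main}) concern one-dimensional problems. Spectrum of measure zero is known for Sturmian and Boshernitzan potentials \cite{BIST,DL}, for certain codings of translations of the two-torus \cite{CDFG}, and for aperiodic chains of metric graphs \cite{BS}. These works rest on $2\times2$ transfer matrices. An open waveguide has infinite-dimensional Cauchy data, its Cauchy problem is ill-posed, and by Theorem \ref{thB} the conclusion ``measure zero'' can fail.

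For differential operators in the plane, irrational interfaces and cuts have been studied with regard to gap filling and edge states \cite{HK,Gon,AW}. They are not composed of finitely many cell types. Whether a waveguide at a fixed irrational angle can have fractal spectrum was asked, for valley Hall waveguides, in \cite{SMP}. Whether guided spectrum can fill a gap was asked, for photonic crystals, in \cite{KO}. Theorems \ref{thC} and \ref{thB} answer the corresponding questions in our setting.

Several ideas are borrowed. Section \ref{s3} uses fractional moments in the spirit of \cite{AM}, polynomial complexity as in \cite{ADZ}, and a variant of the avalanche principle \cite{GS}. Section \ref{s42} adapts arguments of Kotani and Simon \cite{KS} and of Breimesser, Pearson and Remling \cite{BP,Rem}. Its conclusion resembles the invariance principle of \cite{AV}.

\subsection{Structure of the paper.}

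Section \ref{s2} proves (\ref{new}). In Section \ref{s3} we show that, for almost every $\lambda$ in a gap, the problem is uniquely solvable in spaces with a small exponential weight \emph{along} the waveguide. This isolates a finite-dimensional space of waves, which is used in Section \ref{s4} to prove (\ref{main}). The two examples are in Section \ref{s5}, and Section \ref{s6} contains further remarks.

\section{Essential spectrum and periodic model problems}\label{s2}

\subsection{Standard estimates}

We write $\|u\|_j$ for the $H^1$-norm of $u$ on the layer $j<x_1<j+1$. For a real Lipschitz function $\chi$,
\begin{equation}\label{comm}
|\langle K(\chi u),v\rangle-\langle Ku,\chi v\rangle|\le C\|\nabla\chi\|_\infty\|u;H^1(\operatorname{supp}\nabla\chi)\|\,\|v;H^1(\operatorname{supp}\nabla\chi)\|.
\end{equation}
Testing with $\chi^2u$ gives the Caccioppoli inequality, which bounds the local $H^1$-norm of a solution by its $L^2$-norm on a larger set. Further, $\|e^{\phi}Ke^{-\phi}-K\|\le C\|\nabla\phi\|_\infty$ if $\|\nabla\phi\|_\infty\le1$. Hence an invertible $K$ stays invertible in all slowly varying weights, and the blocks of $K^{-1}$ between cells or layers decay exponentially with the distance. This is the Combes--Thomas estimate \cite{CT}.

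Let $\Delta$ be a compact interval disjoint from $\sigma(\A^0)$. For a medium defined by letters, the \emph{core} is the set of cells within $\ell^\infty$-distance $3$ of a foreign cell. It has boundedly many cells in each layer. There is $c_0>0$ such that, for $\lambda$ in a complex neighbourhood of $\Delta$, every solution with $\|u\|_j=O(e^{c_0|j|/2})$ satisfies
\begin{equation}\label{decay}
\|u;H^1(\text{cell }a)\|\le C\sum_{b\in\text{core}}e^{-c_0|a-b|}\|u;L^2(\text{cell }b)\|.
\end{equation}
Indeed, multiply $u$ by a cut-off vanishing on the foreign cells. The product solves the purely periodic problem with a right-hand side supported in the core, and the preceding estimates apply.

\subsection{Localization}

\begin{lemma}\label{loc}
Let $\lambda\in\sigma(\A_\m)$ and let $L$ be large. There is a cube of $L^d$ cells of $\m$ such that every medium containing a translate of it has a spectral point within $C(1+\lambda)/L$ of $\lambda$. If it contains infinitely many translates, this point can be taken in the essential spectrum. If $\lambda\in\sigma_{es}(\A_\m)$, the cube can be taken arbitrarily far from the origin.
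\end{lemma}

\begin{proof}
Take real cut-offs with $\sum\chi_i^2=1$, $|\nabla\chi_i|\le C/L$ and bounded overlap, each supported at distance at least $1$ from the complement of a lattice cube of side $L$. From $\sum\chi_i\nabla\chi_i=0$ and (\ref{comm}) we get
\[
\sum\|\chi_iu\|_V^2\ge\|u\|_V^2,\qquad
\sum\|K(\chi_iu)\|_{V^*}^2\le C\big(\|Ku\|_{V^*}^2+L^{-2}\|u\|_V^2\big).
\]
Applied to a Weyl sequence, this gives $v=\chi_iu\ne0$ with $\|Kv\|_{V^*}\le CL^{-1}\|v\|_V$. A singular Weyl sequence tends to zero in $H^1_{loc}$, so in that case any finite number of cubes may be discarded.

The inequality for $v$ persists, with another constant, in each medium containing the cube. Under the identification $V^*=V$, the operator $K(\lambda)$ is $1-(1+\lambda)(\A_\m+1)^{-1}$. The spectral theorem therefore gives a spectral point $\lambda'$ with $|\lambda'-\lambda|\le C(1+\lambda')/L$. Infinitely many translates of $v$ form a weakly null sequence and give such a point in the essential spectrum.
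\end{proof}

\subsection{The formula for the essential spectrum}\label{s23}

Call a word \emph{recurrent} if it occurs infinitely often in $(w_j)$. Given $L$, choose $p<q$ with three properties: all words of length $L$ starting at or after $p$ are recurrent; each recurrent word of length $L$ starts somewhere in $[p,q)$; and the words of length $L$ starting at $p$ and $q$ coincide. In the periodic repetition of $w_p\dots w_{q-1}$, the blocks of length $L$ are then exactly the recurrent words.

Let $\A_L$ be the operator of this periodic medium, and let $e=(q-p,b_q-b_p)$ be its period. The model operator $\A_L(\zeta)$ acts in the slab $p<x_1<q$ under the condition $u(x+e)=e^{i\zeta}u(x)$. The slab contains finitely many foreign cells, so $\sigma_{es}(\A_L(\zeta))\subset\sigma(\A^0)$. Also $\sigma(\A^0)\subset\sigma(\A_L)$ by Lemma \ref{loc}. The partial Floquet transform thus gives
\[
\sigma(\A_L)=\sigma(\A^0)\cup\sigma_L^\sharp,\qquad\sigma^\sharp_L=\bigcup_{\zeta\in[0,2\pi)}\sigma_{di}(\A_L(\zeta)).
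\]

\begin{theorem}\label{thF}
For every open waveguide and all large $L$, each point $\lambda$ of either of the sets $\sigma_{es}(\A)$ and $\sigma(\A^0)\cup\sigma_L^\sharp$ lies within $C(1+\lambda)/L$ of the other. The constant depends only on the cell types and on $D$. Hence (\ref{new}) holds. If $(w_j)$ is eventually periodic, then (\ref{old}) holds, in any dimension.
\end{theorem}

\begin{proof}
A distant cube of side $L$ in the waveguide either has no foreign cells or lies in a recurrent word. So it occurs in the periodic medium. Conversely, each cube of side $L$ in the periodic medium occurs infinitely often in the waveguide. Apply Lemma \ref{loc}. In the eventually periodic case $\A_L$ can be chosen independent of $L$.
\end{proof}

\section{The problem in weighted spaces}\label{s3}

\subsection{Words of a straight waveguide}

From now on (\ref{straight}) is assumed. Then $w_j=F(j\alpha)$, where $F$ is a function on $\R^{d-1}/\Z^{d-1}$ with semi-algebraic level sets. A word of length $\ell$ is determined by the signs of $O(\ell)$ polynomials of bounded degree in $d-1$ variables. Such a family has $O(\ell^{d-1})$ sign patterns \cite{PR}, so
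\begin{equation}\label{count}
\text{there are }O(\ell^{d-1})\text{ words of length }\ell.
\end{equation}

Let $\mathbb T$ be the closure of $\{j\alpha\}$ in the torus. Each word $I$ corresponds to a semi-algebraic subset of $\mathbb T$, whose boundary has Haar measure zero. By equidistribution, $I$ has a frequency $\nu(I)$, attained uniformly on long intervals. We call $I$ \emph{frequent} if $\nu(I)>0$. Its set then has interior points, so $I$ occurs with bounded gaps.

Let $X$ be the compact set of two-sided sequences $\omega$ all of whose blocks are frequent words. The shift $T$ on $X$ is minimal, and $\nu$ defines its unique invariant measure $\mu$. By Lemma \ref{loc},
\begin{equation}\label{Sigma}
\Sigma:=\sigma(\A_\omega)=\sigma_{es}(\A_\omega)\ \text{ is independent of }\omega\in X,\qquad\Sigma\subset\sigma_{es}(\A).
\end{equation}
The same lemma shows that, for a finite word $I$, the spectrum of $\A_I$ outside $\sigma(\A^0)$ is discrete.

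\subsection{The jump problem}

The planes $x_1=j$ stay away from the holes. A solution $u$ with finite $H^1$-norm in an adjacent layer has Cauchy data
\[
\gamma_j^\pm u\in\mathcal C=H^{1/2}(\R^{d-1})^n\times H^{-1/2}(\R^{d-1})^n
\]
on $x_1=j\pm0$. These are the trace and the conormal derivative in the direction $x_1$, translated by $-b_j$. We write $\gamma_j$ when both sides agree. The \emph{flux} is the Hermitian form on $\mathcal C$ with $[c,c]=2\Img\langle c_2,c_1\rangle$. By Green's formula,
\begin{equation}\label{flux}
[\gamma_ju,\gamma_ju]-[\gamma_{j+1}u,\gamma_{j+1}u]=2\Img\lambda\,\|u;L^2(j<x_1<j+1)\|^2 .
\end{equation}

Let $\lambda\notin\sigma(\A_\m)$ and $c\in\mathcal C$. There is a unique $u$ which is an $H^1$-solution on both sides of $x_1=j$ and has the jump $\gamma_j^+u-\gamma_j^-u=c$. To find it, extend $c_1$ into the layer $j$ and apply $K_\m^{-1}$ to the discrepancy. We set $G_\m(k,j)c=\gamma_k^+u$. If $r_j$ is the restriction from $V$ to $H^1$ of the layer $j$, then
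\[
\|G_\m(k,j)c\|+\|u\|_k\le Cg_\m(k,j;\lambda)\|c\|,\qquad g_\m(k,j;\lambda)=1+\|r_kK_\m(\lambda)^{-1}r_j^*\|.
\]

We shall often \emph{cut} a solution, that is, restrict it to a slab or a half-space and extend it by zero. The result solves a jump problem in every medium which agrees with the given one on that set.

For a word $I$ occupying $p<x_1<q$, define the \emph{transmission operator} $t_I=G_I(q,p)$. Let $J$ occupy $q<x_1<r$. Cutting to $x_1<q$ gives $G_{IJ}(r,p)=G_{IJ}(r,q)t_I$. Cutting to $x_1>q$ gives the first of the identities
\begin{equation}\label{fact}
G_{IJ}(r,q)=t_JG_{IJ}(q,q),\qquad t_{IJ}=t_J\,G_{IJ}(q,q)\,t_I,
\end{equation}
and the second follows.

\begin{lemma}\label{mom}
We have $\int_\Delta g_I(k,j;\lambda)^{1/2}d\lambda\le C$, uniformly in $I$, $j$ and $k$.
\end{lemma}

\begin{proof}
Let $\lambda_i$ be the finitely many eigenvalues of $\A_I$ in a slightly larger interval, with orthonormal eigenfunctions $u_i$. Put $s_a=\sum_i\|u_i;L^2(\text{cell }a)\|^2$. By compactness of the embedding, for each $\eta>0$ there are $N(\eta)$ orthonormal functions $e_l$ on a cell with
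\[
\|u;L^2\|^2\le\eta\|u;H^1\|^2+\sum_l|(u,e_l)|^2 .
\]
The Caccioppoli and Bessel inequalities give $s_a\le C\eta\sup_bs_b+N(\eta)$, so $s_a\le C$. Now (\ref{decay}) yields $\sum_i\|u_i\|_j^2\le C$. Hence, on $\Delta$,
\[
r_kK_I(\lambda)^{-1}r_j^*=\sum_i\frac{B_i}{\lambda_i-\lambda}+O(1),\qquad\sum_i\|B_i\|_{HS}=\sum_i\|u_i\|_k\|u_i\|_j\le C .
\]
The Hilbert transform with values in a Hilbert space is of weak type $(1,1)$ \cite[Ch.~II, \S5]{St}, and this passes to point masses by approximation. So the Hilbert--Schmidt norm of the sum exceeds $s$ on a set of measure at most $C/s$. The lemma follows.
\end{proof}

By (\ref{count}), Chebyshev's inequality and the Borel--Cantelli lemma, almost every $\lambda\in\Delta$ satisfies
\begin{equation}\label{poly}
g_I(k,j;\lambda)\le C_\lambda|I|^{2d+6}
\end{equation}
for all words $I$ and all planes $j,k$ in the closed slab of $I$.

\subsection{Singular values of the transmission operators}

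Let $s_1(t)\ge s_2(t)\ge\dots$ be the approximation numbers of a bounded operator $t$. The product $s_1\cdots s_m=\|\wedge^mt\|$ is submultiplicative. Put
\[
\varphi_m(I)=\log\|\wedge^mt_I\|,\qquad\Gamma_m(\lambda)=\limsup_{\ell\to\infty}\ \ell^{-1}\max_{|I|=\ell}\varphi_m(I),\qquad\varphi_0=0 .
\]
Under (\ref{poly}) we have $\varphi_m(I)\le mC_\lambda\log2|I|$, so $\Gamma_m\le0$. By (\ref{fact}),
\[
\varphi_m(IJ)\le\varphi_m(I)+\varphi_m(J)+mC_\lambda\log2|IJ| .
\]
Split a concatenation of $r$ words of length $\ell$ by repeated halving. The errors add up to at most $mC_\lambda r\log2\ell$, with a larger $C_\lambda$. Apply this to a long word, average over the $\ell$ possible positions of the blocks, and use the uniform frequencies. We obtain, for every $\ell$,
\begin{equation}\label{sub}
\ell\,\Gamma_m(\lambda)\le\sum_{|I|=\ell,\ \nu(I)>0}\nu(I)\varphi_m(I)+mC_\lambda\log2\ell .
\end{equation}

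\begin{lemma}\label{gap}
For almost every $\lambda\in\Delta$ there are $m\ge0$ and $\beta_0>0$ such that, uniformly over long frequent words,
\[
s_{m+1}(t_I)\le e^{-\beta_0|I|}\qquad\text{and, if }m\ge1,\qquad s_m(t_I)\ge e^{-o(|I|)} .
\]
\end{lemma}

\begin{proof}
We first show that some $\Gamma_m$ is negative when (\ref{poly}) holds. Let $I$ occupy $p<x_1<q=p+\ell$, and let $u_i$ have jumps $c_i\rightharpoonup0$, $\|c_i\|=1$, at $p$. By the Rellich and Caccioppoli inequalities, $u_i\to0$ in $H^1$ on bounded parts of $x_1>p+1/4$. Take $\chi$ equal to $0$ for $x_1<p+1/2$ and on the foreign cells, and equal to $1$ for $x_1>p+1$ outside a bounded set. Then $\chi u_i$ solves the purely periodic problem, with a right-hand side which is $o(1)$ outside the layer $p$. The Combes--Thomas estimate bounds the essential norm of $t_I$:
\[
\lim_{m\to\infty}s_m(t_I)\le C_\lambda\ell^{2d+6}e^{-c\ell}.
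\]
Taking first $\ell$ and then $m$ large in (\ref{sub}) gives $\Gamma_m<0$.

Next fix $m\ge1$, $s>0$ and a frequent word $J$. Let $Z'\subset\Delta$ be a set of positive measure on which $\Gamma_m=0$, $\varphi_m(J)\le-s$ and $C_\lambda$ is bounded. Every long word $I$ of length $\ell$ contains $r=\lfloor c_J\ell\rfloor$ disjoint copies of $J$. By (\ref{fact}), $t_I$ is a product of $r$ factors $t_J$ and at most $3r+1$ operators of the form $G_{I'}(k,j)$. By Lemma \ref{mom} and Jensen's inequality, the mean of $\log^+\|G_{I'}(k,j)\|$ over $Z'$ is at most $2\log(C/|Z'|)$. Average (\ref{sub}) over $Z'$, divide by $r$ and let $\ell\to\infty$. This gives
\[
0\le-s+6m\log(C/|Z'|),\qquad\text{that is,}\qquad|Z'|\le Ce^{-s/(6m)}.
\]
The constant depends neither on $J$ nor on the bound for $C_\lambda$.

Take $s=|J|^{1/2}$ and use (\ref{count}) and Borel--Cantelli. For almost every $\lambda$ with $\Gamma_m(\lambda)=0$, all long frequent words satisfy $\varphi_m(J)\ge-|J|^{1/2}$. It remains to choose the least $m$ with $\Gamma_{m+1}<0$ and to write $\log s_k=\varphi_k-\varphi_{k-1}$.
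\end{proof}

\subsection{The parametrix}

\begin{theorem}\label{thW}
For almost every $\lambda\in\Delta$ the following holds.

(i) For all small $\beta\ne0$, the operators $e^{\beta x_1}K_\omega(\lambda)e^{-\beta x_1}:V\to V^*$ are invertible, with inverses bounded uniformly in $\omega\in X$.

(ii) If $\lambda\notin\Sigma$, then $\lambda\notin\sigma_{es}(\A)$.
\end{theorem}

\begin{proof}
(i) Let $0<\beta<\beta_0$. Divide $\omega$ into words $I_j$ occupying $jL<x_1<(j+1)L$, with $L$ large. A right-hand side splits into functionals on $H^1$ of these slabs. Solve the problem for each of them in the medium $I_j$, and cut the solution to its slab. It then remains to remove a sequence of jumps on the planes $x_1=jL$. We measure such sequences in the norm $(\sum e^{2\beta Lj}\|z_j\|^2)^{1/2}$.

For each $j$, take the solution in the medium $I_{j-1}I_j$ with a jump $z_j$ at $jL$, and cut it to these two slabs. By (\ref{fact}), the sum over $j$ has the jumps $(1-\mathcal R-\mathcal L)z$, where
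\[
(\mathcal Rz)_{j+1}=t_{I_j}Y_jz_j,\qquad Y_j=G_{I_{j-1}I_j}(jL,jL),
\]
and $(\mathcal Lz)_{j-1}=-G_{I_{j-1}I_j}((j-1)L,jL)z_j$. By (\ref{poly}), $\|\mathcal L\|\le e^{-\beta L+o(L)}$.

Replace $t_{I_j}$ by an operator $\tilde t_j$ of rank $m$ at distance at most $2e^{-\beta_0L}$. This turns $\mathcal R$ into $\tilde{\mathcal R}$, with $\|\mathcal R-\tilde{\mathcal R}\|\le e^{(\beta-\beta_0)L+o(L)}$. If $m=0$, then $\tilde{\mathcal R}=0$. Otherwise $t_{I_j}Y_jt_{I_{j-1}}=t_{I_{j-1}I_j}$ and Lemma \ref{gap} give $s_m(\tilde t_jY_j\tilde t_{j-1})\ge e^{-o(L)}$. Hence
\[
\tilde t_jY_j:\Ran\tilde t_{j-1}\to\Ran\tilde t_j
\]
has an inverse of norm at most $e^{o(L)}$. So $\tilde{\mathcal R}$ has an inverse $\mathcal B$ on the subspace $\{z_j\in\Ran\tilde t_{j-1}\}$, which contains its range. Since $\mathcal B$ shifts to the left and $\mathcal B\tilde{\mathcal R}$ is diagonal,
\[
\|\mathcal B\|\le e^{-\beta L+o(L)},\qquad\|\mathcal B\tilde{\mathcal R}\|\le e^{o(L)}.
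\]
Multiplying out shows that $1-(1-\mathcal B)^{-1}\mathcal B\tilde{\mathcal R}$ is a right inverse of $1-\tilde{\mathcal R}$, and its norm is at most $e^{o(L)}$. Thus $1-\mathcal R-\mathcal L$ has a right inverse for large $L$, bounded uniformly in $\omega$. So does the weighted operator in (i).

The mirror image of this argument and of Lemma \ref{gap} treats $-\beta$. The operators for $\beta$ and $-\beta$ are adjoint, so both are invertible.

(ii) Let $I$ be frequent and let $u$ have a unit jump at its left end. Cut $u$ to the slab of $I$ and view it in a medium $\omega\in X$ containing $I$. Its two jumps are polynomially bounded. As $\lambda\notin\Sigma$, its data on a middle plane are exponentially small in $|I|$. Cutting there and using (\ref{poly}), we see that $t_I$ is exponentially small. By (\ref{sub}), $\Gamma_1<0$, so this holds for \emph{all} long words. The same is true from right to left.

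For a fixed large $L$ and $\beta=0$ we therefore have $\|\mathcal R\|+\|\mathcal L\|\le1/2$ in every periodic medium of Section \ref{s23} with parameter $L'\ge2L$. Hence $\operatorname{dist}(\lambda,\sigma(\A_{L'}))$ is bounded below, and Theorem \ref{thF} applies.
\end{proof}

\section{Structure of the guided spectrum}\label{s4}

\subsection{The space of slow waves}\label{s41}

Fix $\lambda_0$ and $\beta\in(0,c_0/2)$ as in Theorem \ref{thW}(i). There are a disc $\mathbb D$ centred at $\lambda_0$ and $\kappa\in(0,\beta)$ such that invertibility persists for $\lambda\in\mathbb D$ and the weights $e^{\pm\beta x_1+\phi(x_1)}$, $|\phi'|\le2\kappa$. Thus the problem with a jump $c$ at $x_1=0$ has solutions $u_c^\pm$, holomorphic in $\lambda$, with
\begin{equation}\label{pm}
\|u^\pm_c\|_j\le Ce^{\mp\beta j-\kappa|j|}\|c\|.
\end{equation}
They are unique in the classes $O(e^{\mp\beta j+\kappa|j|})$.

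Let $\mathcal N(\lambda,\omega)$ be the space of solutions in the medium $\omega$ with $\|u\|_j=O(e^{\beta|j|})$. It contains $u_c=u_c^--u_c^+$. Conversely, if $u\in\mathcal N$ and $c=\gamma_0u$, then cutting and uniqueness give $u=u_c$. So $u$ is determined by $\gamma_0u$, we have $\|u\|_j\le Ce^{(\beta-\kappa)|j|}\|\gamma_0u\|$, and
\[
P(\lambda,\omega)c=\gamma_0u_c
\]
is a projection onto $\gamma_0\mathcal N$. By (\ref{decay}) and local compactness, $P$ is compact and hence of finite rank.

If $\omega_j=\omega'_j$ for $|j|\le r$, cut $u_c^\pm$ to $|x_1|<r$ and remove the two new jumps in the medium $\omega'$. By (\ref{pm}),
\begin{equation}\label{hol}
\|P(\lambda,\omega)-P(\lambda,\omega')\|\le Ce^{-2\kappa r}.
\end{equation}

For real $\lambda$ the flux is conserved. Moreover, $c-Pc=\gamma_0^+u_c^+-\gamma_0^-u_c^-$ consists of data of solutions which decay like $e^{-(\beta+\kappa)|j|}$ on one side. Hence $c-Pc$ is flux-orthogonal to $\Ran P$. So $P$ is symmetric for the flux, and the flux is non-degenerate on $\Ran P$. Its signature $(N_+,N_-)$ is locally constant and shift invariant, hence constant on $X$. Put $N=N_++N_-$.

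Shrink $\mathbb D$ and split $X$ into finitely many cylinder sets, on each of which $P$ is close to a fixed $P_0=P(\lambda_0,\omega_0)$. The operator $(1-(P-P_0)^2)^{-1/2}(PP_0+(1-P)(1-P_0))$ maps $\Ran P_0$ onto $\Ran P$ \cite[\S I.4.6]{Ka}, and it preserves the flux for real $\lambda$. It gives coordinates $\mathcal N(\lambda,\omega)\cong\C^{N_+}\oplus\C^{N_-}$ which are holomorphic in $\lambda$ and obey an estimate like (\ref{hol}). In these coordinates
\begin{equation}\label{form}
[y,y]=|y_+|^2-|y_-|^2+O(|\Img\lambda|)|y|^2,
\end{equation}
and we may assume that the last term is at most $|y|^2/2$ in modulus. The map $\gamma_0u\mapsto\gamma_ku$ becomes an invertible matrix $M^k(\lambda,\omega)$. This is a cocycle over $T$, holomorphic in $\lambda$ and continuous in $\omega$.

Suppose that $\omega,\omega'\in X$ agree for $j\ge p$, and align the two media there. For $u\in\mathcal N(\lambda,\omega)$ there is a unique $h^+u\in\mathcal N(\lambda,\omega')$ with
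\[
\|h^+u-u\|_j=O(e^{-(\beta+\kappa)j}),\qquad j\to+\infty .
\]
It is the wave $u_c$ constructed in $\omega'$ at the plane $p$ from $c=\gamma_pu$. Uniqueness follows from uniqueness in (\ref{pm}). We define $h^-$ in the same way for sequences which agree on a left half-line. These \emph{holonomies} are invertible and holomorphic, and they preserve the flux for real $\lambda$. If the common half-line contains $j\ge0$, respectively $j<0$, then
\begin{equation}\label{hP}
\gamma_0h^\pm u=P(\lambda,\omega')\gamma_0u .
\end{equation}

Finally, let $\Img\lambda\ne0$ and $u\in\mathcal N$, and let $v$ be the $L^2$-solution with the jump $\gamma_0u$. The function equal to $v$ for $x_1>0$ and to $u+v$ for $x_1<0$ lies in $\mathcal N$. Thus $\mathcal N=S\oplus U$, where the waves in $S$ decay exponentially to the right and those in $U$ to the left, uniformly in $\omega$. The projection $P_S(\lambda,\omega)$ onto $S$ along $U$ is the restriction of $G_\omega(0,0)$. It is holomorphic and satisfies (\ref{hol}) with constants depending on $\lambda$.

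For $\Img\lambda>0$, the flux is positive on $S$ and negative on $U$, by (\ref{flux}). By (\ref{form}) and a count of dimensions,
\[
S=\{y_-=\mathsf S(\lambda,\omega)y_+\},\qquad U=\{y_+=\mathsf U(\lambda,\omega)y_-\},
\]
with holomorphic matrices of norm at most $\sqrt3$. For each $\omega$ they have boundary values at almost every real $E$, and these are contractions.

\subsection{Absence of reflection}\label{s42}

Let $\wedge$ denote the action on the full exterior algebra, and put
\[
\Gamma(\lambda)=\lim_{k\to\infty}\frac1k\int_X\log\|\wedge M^k(\lambda,\omega)\|\,d\mu\ge0,\qquad Z=\{E\in\mathbb D\cap\R:\Gamma(E)=0\}.
\]

\begin{lemma}\label{refl}
For each $\omega\in X$ and almost every $E\in Z$,
\begin{equation}\label{SU}
\mathsf S(E+i0,\omega)=\mathsf U(E+i0,\omega)^*,
\end{equation}
that is, $S(E+i0,\omega)$ is the flux-orthogonal complement of $U(E+i0,\omega)$. If $|Z|>0$, all holonomies map $S$ onto $S$ and $U$ onto $U$ for $\Img\lambda>0$.
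\end{lemma}

\begin{proof}
The function $\Gamma$ is subharmonic in $\mathbb D$. Off the real axis it equals $\int\log|\det(M^1|_U)|\,d\mu$, which is harmonic. So its Riesz measure lies on $\R$. Consequently $\Gamma(E+i\eps)-\Gamma(E)=O(\eps)$ wherever the maximal function of this measure is finite, that is, almost everywhere.

Let $\lambda=E+i\eps$. Let $Q_\omega$ be minus the flux on $U$, and let $q_\omega$ be its least eigenvalue. The $L^2$-norm of a wave in $0<x_1<2$ controls $\gamma_1u$, and hence $\gamma_0u$. So (\ref{flux}) gives $Q_{T^2\omega}(M^2y)\ge Q_\omega(y)+c\eps|y|^2$. Taking determinants and integrating their logarithms, we get
\[
4\Gamma(E+i\eps)\ge\int_X\log(1+c\eps/q_\omega)\,d\mu .
\]
Divide by $\eps$ and apply the theorems of Fatou and Fubini. We find $\omega_0$ such that $q_{\omega_0}(E+i0)>0$, that is, $\|\mathsf U(E+i0,\omega_0)\|<1$, for almost every $E\in Z$.

Let $\eta>0$. Up to a null set, $Z$ is a countable union of sets $Z'$, for each of which there is a fixed positive subspace $\mathcal Y$ of dimension $N_+$ with
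\begin{equation}\label{ang}
|[y,z]|^2\le\eta^2[y,y]\,|[z,z]|,\qquad y\in\mathcal Y,\quad z\in U(E+i0,\omega_0),\quad E\in Z'.
\end{equation}
For small $\Img\lambda\ge0$ the flux stays positive on $\mathcal Y$. By (\ref{flux}) it is then positive on $M^{-k}(\lambda,\omega_0)\mathcal Y$ for all $k\ge0$. This subspace is therefore the graph of a holomorphic matrix $\mathsf Y_k(\lambda)$ of norm at most $\sqrt3$. For $\Img\lambda>0$ we have $\mathcal Y\cap U=0$, so $\mathsf Y_k(\lambda)-\mathsf S(\lambda,T^{-k}\omega_0)\to0$. For $E\in Z'$ the cocycle preserves (\ref{ang}), which gives
\[
\|\mathsf Y_k(E)-\mathsf U(E+i0,T^{-k}\omega_0)^*\|\le\eta .
\]
Given $\omega$, choose $k\to\infty$ with $T^{-k}\omega_0\to\omega$. Pointwise convergence of uniformly bounded holomorphic functions implies weak-$*$ convergence of their boundary values. So the two sides of (\ref{SU}) differ by at most $\eta$ almost everywhere on $Z'$. This proves (\ref{SU}).

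By its definition, $h^-$ maps $U$ onto $U$. Since it preserves the flux on the real axis, (\ref{SU}) shows that it maps $S(E+i0)$ onto $S(E+i0)$ almost everywhere on $Z$. This says that the bounded holomorphic matrix $(-\mathsf S(\lambda,\omega'),\,1)\,h^-\binom{1}{\mathsf S(\lambda,\omega)}$ has zero boundary values there. If $|Z|>0$, it vanishes identically. The case of $h^+$ is symmetric.
\end{proof}

\subsection{Sliding the waveguide across the lattice}

We now move the axis of the waveguide sideways. The next lemma says that this changes the medium by a succession of local modifications.

\begin{lemma}\label{path}
There are $\omega_*\in X$, an integer $q\ge1$ and a constant $C$ with the following property. For every $k\in q\Z$, the sequences $\omega_*$ and $T^k\omega_*$ are joined by a family $\omega(s)$, $0\le s\le1$, such that:

(a) each letter $\omega_j(s)$ is a step function with at most $C$ jumps, continuous at $s=0,1$;

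(b) the limits $\omega(s\pm0)$ belong to $X$ and differ on a set of indices of diameter at most $C$.
\end{lemma}

\begin{proof}
The identity component of $\mathbb T$ is $W/\Lambda$, for a subspace $W$ and a lattice $\Lambda\subset W$. Let $q$ be its index. If $W=0$, the sequence is periodic and the constant family will do. Otherwise choose $\theta\in W$ congruent to $q\alpha$. The group $\mathcal G=\Lambda\oplus\Z\theta$ is dense in $W$ and has rank $\dim W+1$.

For $z\in W$ consider the sequence $(F(z+j\alpha))_j$. In a bounded fundamental domain, the discontinuities of its letters $j=0,\dots,q-1$ lie on the zero sets of finitely many irreducible real polynomials $p$. The letter $j+qi$ can then be discontinuous at $z$ only if, for some $g\in\Lambda+i\theta$, the point $z+g$ lies in this domain and $p(z+g)=0$. If $z$ lies on no $\mathcal G$-translate of these zero sets, its sequence belongs to $X$.

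Choose a bounded family $g_i\in\Lambda+i\theta$. Two coprime polynomials have a common zero set of codimension at least $2$. So for almost every $z_*$ the following holds: $z_*$ lies on no translated zero set, and the segments $[z_*,z_*+g_i]$ contain no common zero of two non-proportional translates $p(\cdot+g)$, $p'(\cdot+g')$. These segments define $\omega(s)$ for $k=qi$. Each letter involves boundedly many translates, and each translate has boundedly many zeros on a segment. This gives (a). All but countably many $\omega(s)$ lie in $X$, hence so do the one-sided limits.

If two letters jump at the same point, then $p(\cdot+g)$ and $p'(\cdot+g')$ are proportional and $|g-g'|\le C$. For fixed $p,p'$, these differences $g-g'$ lie in one coset of $\mathcal G_p=\{g\in\mathcal G:p(\cdot+g)=p\}$. The polynomial $p$ is constant along the span $W'$ of $\mathcal G_p$, so $W'\ne W$. The image of $\mathcal G$ in $W/W'$ is dense, so its rank exceeds $\dim W/W'$. Hence $\operatorname{rank}\mathcal G_p\le\dim W'$, and $\mathcal G_p$ is discrete. Only finitely many differences $g-g'$ are therefore possible, which proves (b).
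\end{proof}

\begin{lemma}\label{open}
Let $N\ge1$. Almost every $E\in Z$ has a real neighbourhood which is contained in $\Sigma$ and at each point of which $M^k$ is bounded uniformly in $k\in\Z$ and $\omega\in X$. If $\omega,\omega'\in X$ differ in finitely many letters, then for almost every $E\in Z$ all eigenvalues of $(h^+)^{-1}h^-$ have modulus one.
\end{lemma}

\begin{proof}
We may assume $|Z|>0$. Take a family from Lemma \ref{path}. At a jump point $s$, let $r(s)$ be the least $|j|$ among the changing letters. Let $h_s$ be the holonomy from $\omega(s-0)$ to $\omega(s+0)$; we take $h^+$ if all changing letters have negative index, and $h^-$ otherwise. By (b), (\ref{hP}) and (\ref{hol}),
\[
\|h_s^{\pm1}-1\|\le Ce^{-2\kappa r(s)} .
\]
By (a), the sum of these bounds over $s$ is bounded independently of $k$. So the ordered product $\Pi_k(\lambda)$ of all $h_s$ converges. It is holomorphic in the \emph{whole} disc, it preserves the flux for real $\lambda$, and $\|\Pi_k^{\pm1}\|\le C$.

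For $\Img\lambda>0$ we claim that
\begin{equation}\label{par}
\Pi_k(\lambda)P_S(\lambda,\omega_*)=P_S(\lambda,T^k\omega_*)\Pi_k(\lambda).
\end{equation}
Keep only the $O(r)$ factors with $r(s)\le r$. By Lemma \ref{refl}, each of them intertwines the projections at $s-0$ and $s+0$. Between two of them the letters $|j|\le r$ are constant, so $P_S$ changes by $O(e^{-c(\lambda)r})$. The truncated product thus satisfies (\ref{par}) up to $O(re^{-c(\lambda)r})$. Letting $r\to\infty$ proves the claim.

Hence $B_k(\lambda)=\Pi_k(\lambda)^{-1}M^k(\lambda,\omega_*)$ is holomorphic in $\mathbb D$ and commutes with $P_S(\lambda,\omega_*)$ for $\Img\lambda>0$. Fix one such $\lambda$, and then a large $k_0\in q\Z$. The eigenvalues of $B_{k_0}$ on $S$ lie inside the unit circle, and those on $U$ lie outside. The resultant of the two characteristic polynomials is therefore not identically zero. So, outside a discrete subset of the upper half-disc, $P_S$ is a sum of eigenprojections of $B_{k_0}$. These eigenprojections are locally holomorphic outside a discrete subset of $\mathbb D$ \cite[\S II.1]{Ka}. It follows that $P_S(\cdot,\omega_*)$ continues holomorphically across every real $E$ outside a discrete set.

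For almost every $E\in Z$, the subspaces $S(E,\omega_*)$ and $U(E,\omega_*)$ are thus complementary, semi-definite and, by (\ref{SU}), orthogonal. Hence they are definite, and they remain definite for real $E'$ near $E$. Every $B_k(E')$ preserves both subspaces and the flux. So $B_k(E')$, and with it $M^k(E',\omega_*)$, is bounded in $k\in q\Z$, together with its inverse. The cocycle identity and the density of the orbit extend this bound to all $k$ and $\omega$. There is then a non-zero bounded wave, and the Combes--Thomas estimate forces $E'\in\Sigma$.

By (\ref{par}) and the density of the orbit, $P_S(\lambda,\omega)$ stays bounded as $\lambda\to E$, for every $\omega$. So $S(E+i0,\omega)$ and $U(E+i0,\omega)$ are also complementary, and hence definite, almost everywhere on $Z$. The map $(h^+)^{-1}h^-$ preserves them and the flux, which gives the last assertion.
\end{proof}

\subsection{The essential spectrum of a straight waveguide}

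\begin{theorem}\label{thM}
For every straight open waveguide, in any dimension $d\ge2$ and any direction,
\[
\sigma_{es}(\A)=\sigma(\A^0)\cup\mathcal O\cup\mathcal Z,
\]
where $\mathcal O$ is a union of at most countably many open intervals and $\mathcal Z$ has Lebesgue measure zero. For each $\lambda\in\mathcal O$, every medium $\omega\in X$ has a solution with $\sup_j\|u\|_j<\infty$ which decays exponentially away from the waveguide and has non-zero flux.
\end{theorem}

\begin{proof}
It suffices to work in one interval $\Delta$. By (\ref{Sigma}) and Theorem \ref{thW}(ii), we need only consider the points $\lambda\in\Sigma\cap\Delta$ at which Theorem \ref{thW}(i) holds. For such $\lambda$, the dimension of $\mathcal N$ is finite and monotone in $\beta$. Let $N(\lambda)$ be its value for small $\beta$.

We have $N(\lambda)\ge1$. Otherwise the inverses for the weights $\pm\beta$ would agree on right-hand sides supported in a layer, since their difference lies in $\mathcal N$. They would then decay in both directions and give an inverse of $K_\omega(\lambda)$ on $V$.

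Fix $N$. The set $\{N(\lambda)=N\}$ is covered by countably many discs $\mathbb D$ of Section \ref{s41} on which $\dim\mathcal N=N$. At a point of this set in $\mathbb D$, the space $\mathcal N$ does not change when $\beta$ is decreased. So $\|M^k\|\le C_{\beta'}e^{\beta'|k|}$ for every $\beta'>0$, and the point belongs to $Z$.

Let $\mathcal O$ be the union of the neighbourhoods given by Lemma \ref{open}. It contains almost every point under consideration. For $\lambda\in\mathcal O$ all waves in $\mathcal N$ are bounded and satisfy (\ref{decay}). Some of them have non-zero flux, because the flux is non-degenerate.
\end{proof}

\section{Two examples}\label{s5}

\subsection{Cantor spectrum for a scalar problem in the plane}\label{s51}

Let $d=2$, $n=1$ and $D(\nabla)=\nabla$, with no holes. Put $\delta=\eps^2$. Each cell consists of the \emph{room} $R=(\delta,1-\delta)^2$ and the \emph{wall} $\mathbf Q\setminus R$. In the wall $A^0=A^1=2\eps\delta\,\mathbb I$, and in the room
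\[
A^0=(1-2\delta)^2\operatorname{diag}(2,2),\qquad A^1=(1-2\delta)^2\operatorname{diag}(1,2).
\]
For $0<\alpha<1$ let $\tau$ be the indicator of $(-1,\alpha]$. The foreign cells are the cells $(j,k)$ with $\lfloor j\alpha\rfloor\le k\le\lfloor(j+1)\alpha\rfloor$. They form the staircase crossed by the ray $x_2=\alpha x_1$.

\begin{theorem}\label{thC}
There is $\eps_0>0$ such that, for all $\eps<\eps_0$ and all irrational $\alpha\in(0,1)$, the interval $[5,15]$ is free of $\sigma(\A^0)$, while $\sigma_{es}(\A)\cap(5,15)$ is non-empty, has no isolated points and has measure zero.
\end{theorem}

\begin{proof}
The sequence $(w_j)$ is Sturmian, so all words are frequent and $\sigma_{es}(\A)=\Sigma$ by Lemma \ref{loc}. In this proof, constants $C$ do not depend on $\eps$, $\alpha$ or $\lambda\in[5,15]$.

\emph{Step 1: a difference equation.} The Neumann eigenvalues of the two rooms lie in $\{0\}\cup[2\pi^2,\infty)$, except for the simple eigenvalue $\pi^2$ of the foreign room. Its normalized eigenfunction $\phi$ is a multiple of $\cos(\pi(x_1-\delta)/(1-2\delta))$.

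Give the cell $a$ the index $i=a_1+a_2+1$. A medium $\omega\in X$ has exactly one foreign cell of each index. For a solution $u$, let $\psi_i=(u,\phi)$ in that room. Let $N_i$ be the supremum of the $L^2$-norms of $u$ on the cells of index $i$, and put $\hat N_i=\max_{|l-i|\le6}N_l$. The Caccioppoli inequality for the energy holds uniformly in $\eps$, because $A\le2$.

Extend $v\in H^1(R)$ across the surrounding walls, of total width $2\delta$, by even reflection and multiplication by linear ramps. In the walls the extension $\tilde v$ has energy $O(\eps)\|v\|^2$ and $L^2$-norm $O(\eps)\|v\|$. Testing with $\tilde v$ shows that, in a room of index $i$, $u$ solves the Neumann problem up to $O(\eps^{1/2}\hat N_i)$. Up to an error of this order in $H^1(R)$, it therefore equals $\psi_i\phi$ in a foreign room and $0$ in the other rooms. In the wall,
\[
\|u;L^2\|^2\le C\big(\delta\|u;H^1(R)\|^2+\delta^2\|\nabla u;L^2(\mathbf Q\setminus R)\|^2\big)\le C\eps\hat N_i^2 .
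\]

Now test with $\tilde\phi$. The derivative of the ramp contributes $\eps\int\phi\,(u_{in}-u_{out})$ for each side of the room, where $u_{in},u_{out}$ are the traces on the two facing rooms. The corners and all other wall terms contribute $O(\eps^{3/2}\hat N_i)$. Up to $O(\delta)$, the integral of $\phi^2$ is $2$ on a vertical side and $1$ on a horizontal side. Also, $\phi$ has opposite signs on the two vertical sides. With $z=(\lambda-\pi^2)/\eps-6$ we obtain
\begin{equation}\label{jac}
N_i\le|\psi_i|+C\eps^{1/2}\hat N_i,\qquad|t_{i-1}\psi_{i-1}+t_i\psi_{i+1}-z\psi_i|\le C\eps^{1/2}\hat N_i .
\end{equation}
Here $t_i=2$ for a horizontal step of the staircase, and $t_i=-1$ for a vertical one. These estimates use the equation only in cells whose index differs from $i$ by at most $6$.

In the purely periodic medium the first estimate holds with $\psi=0$. It excludes Bloch waves, so $\sigma(\A^0)\cap[5,15]=\emptyset$. The function $\tilde\phi$ is a quasimode with error $O(\eps^{1/2})$, so $\Sigma$ meets $(5,15)$.

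\emph{Step 2: bounded solutions.} If $0<\sup N_i<\infty$, then (\ref{jac}) gives $|z|\le5$. The recurrence then amplifies by at most $7$ per step. With $H=\sup_i8^{-|i-k|}N_i$, it follows that
\begin{equation}\label{H}
8^{-|i-k|}N_i\le C(|\psi_k|+|\psi_{k+1}|)+C\eps^{1/2}H .
\end{equation}
Hence
\begin{equation}\label{two}
N_i\le C8^{|i-k|}(|\psi_k|+|\psi_{k+1}|),
\end{equation}
and the bounded solutions form a space of dimension at most $2$. By (\ref{Sigma}), an isolated point of $\Sigma$ would be an eigenvalue of infinite multiplicity. So there is none in $(5,15)$.

\emph{Step 3: two media which differ at a corner.} Let $\omega,\omega'\in X$ be the limits of the staircases of the lines $x_2=\alpha x_1+s$ as $s\to\pm0$. They differ only in the position of the foreign cell of index $0$. In (\ref{jac}) this interchanges $t_{-1}$ and $t_0$, which take the values $-1$ and $2$.

Suppose that $|\Sigma\cap(5,15)|>0$. By the proof of Theorem \ref{thM} and Lemma \ref{open}, there are $\lambda\in(5,15)$ with bounded $M^k$, a wave $u\ne0$ in $\mathcal N(\lambda,\omega)$ and $|\zeta|=1$ such that
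\[
u':=h^-u=\zeta h^+u .
\]
The space $\mathcal N(\lambda,\omega')$ has dimension exactly $2$, since it contains a wave of non-zero flux and its complex conjugate. We claim that
\begin{equation}\label{close}
N_i(u'-u)\le C\eps^{1/2}8^{i}\hat N_0(u'-u),\qquad i\le-7 .
\end{equation}

For each $k\le-9$ choose a unit vector $(a,v)\in\C\times\mathcal N(\lambda,\omega')$ such that $y=a(u'-u)+v$ has $\psi_k=\psi_{k+1}=0$. The function $y$ satisfies (\ref{jac}) for $i\le-7$. So (\ref{H}) holds for these $i$, with the supremum $H$ taken over $i\le-1$. This gives first $H\le C8^k\hat N_0(y)$, and then
\[
N_i(y)\le C\eps^{1/2}8^i\hat N_0(y),\qquad k\le i\le-7 .
\]
Pass to a limit of $(a,v)$ as $k\to-\infty$. The limit $y$ and $u'-u$ both tend to zero on the core as $x_1\to-\infty$, hence so does $v$. By (\ref{decay}) and the boundedness of $M^k$, we get $v=0$. This proves (\ref{close}). The same argument gives the corresponding estimate for $u'-\zeta u$ and $i\ge7$.

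\emph{Step 4: the contradiction.} Suppose this happens for a sequence $\eps\to0$, with $\alpha,\lambda,\zeta$ depending on $\eps$. Normalize $|\psi_0|+|\psi_1|+|\psi'_0|+|\psi'_1|=1$. By (\ref{two}), a subsequence converges to exact solutions $\psi,\psi'$ of the two recurrences, with the same $z$. By Step 3, $\psi'_i=\psi_i$ for $i\le-7$ and $\psi_i'=\zeta\psi_i$ for $i\ge7$. The recurrences extend these equalities to $i\le-1$ and $i\ge1$.

Write $(t_{-1},t_0)=(a,b)$ for $\omega$, so that $|a|\ne|b|$. The equations at $i=\mp1$ give $a\psi_0=b\psi_0'$ and $\zeta b\psi_0=a\psi'_0$. Hence $\psi_0=\psi_0'=0$. The equations at $i=0$ give $a\psi_{-1}+b\psi_1=0$ and $b\psi_{-1}+\zeta a\psi_1=0$. Hence $\psi_1=\psi_1'=0$, contrary to the normalization.
\end{proof}

\subsection{A waveguide which fills all gaps}

Theorem \ref{thC} and the one-dimensional theory suggest that $\mathcal O$ might be empty for every irrational direction. This is false. The construction uses frequencies increasing towards a surface, as in the counterexamples to unique continuation of Pli\'s \cite{Pl} and Filonov \cite{Fi}.

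\begin{theorem}\label{thB}
Let $d\ge2$, $n=8$ and $D(\nabla)u=\nabla u$. For every periodic medium without holes and every $\alpha$, there is a straight waveguide of direction $(1,\alpha)$ with $\sigma_{es}(\A)=[0,\infty)$.
\end{theorem}

\begin{proof}
In the tube $|x'|<1$ put $\delta=1-|x'|^2$. Take radial cut-offs $\chi_j\ge0$, $j\ge0$, with $\sum\chi_j^2=1$, adapted to the shells $\delta\asymp2^{-j}$, such that only consecutive supports meet. Let $e(s)=(\cos s,\sin s)$. Choose a smooth function $\Theta$ on $[0,1]$, constant near the ends, with $\int_0^1e(\Theta)=0$. Define
\[
f_j(x')=\chi_j\delta^2\,e\big(\Theta(m_j(|x'|))\big),\qquad m_j(r)=\int_{|x'|<r}\chi_j\delta^2\Big/\int\chi_j\delta^2 .
\]
Then $\int f_j\,dx'=0$, $\sum|f_j|^2=\delta^4$ and $|\nabla^if_j|\le C2^{j(i-2)}$ for $i\le2$.

Put $k_j=2^{j+1}\pi$, $e_j=e(k_jx_1)$ and $e_j'=e'(k_jx_1)$. In the sums below, the terms with even and with odd $j$ are placed in two orthogonal copies of $\R^2\otimes\R^2$, which together form $\R^8$. With a constant $\lambda_*$, and with $\nabla'$, $\Delta'$ acting in $x'$, set
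\[
\phi=\sum f_j\otimes e_j,\qquad\rho_j=k_j^{-1}(\Delta'f_j+\lambda_*f_j),
\]
\[
\Phi=\Big(\sum\rho_j\otimes e_j',\ \nabla'\phi\Big),\qquad\Psi=\Big(\phi,\ \sum\eta_j\otimes e_j'\Big),\qquad q=(\phi,0).
\]
The two entries are the $x_1$- and $x'$-components, and $\eta_j$ is the radial field with $\operatorname{div}'\eta_j=-k_jf_j-\rho_j$. The right-hand side has mean zero, so $\eta_j$ is supported in the $j$-th shell and $|\eta_j|\le C4^{-j}$.

We have $|\nabla\phi|+|\Phi|\le C\delta$ and $|q|+|\Psi|\le C\delta^2$. Term by term, and hence in the sense of distributions on $\R^d$,
\begin{equation}\label{div}
\operatorname{div}\Phi=-\lambda_*\phi,\qquad\operatorname{div}\Psi=-\Phi_1 .
\end{equation}
Since $e_j\perp e_j'$, we have $\nabla\phi\cdot q=\Phi\cdot q=\Psi\cdot\nabla\phi=0$. Moreover, for large $\lambda_*$,
\[
\Psi\cdot q=\delta^4,\qquad\Phi\cdot\nabla\phi=\tfrac12\Delta'(\delta^4)+\lambda_*\delta^4\ge\delta^2 .
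\]
Let $\Pi$ be the orthogonal projection onto the complement of $\nabla\phi$ and $q$. By these bounds, the matrix
\[
\hat A=\Pi+\frac{\Phi\otimes\Phi}{\Phi\cdot\nabla\phi}+\frac{\Psi\otimes\Psi}{\Psi\cdot q}
\]
is bounded and uniformly positive definite in the tube. It is symmetric and $1$-periodic in $x_1$, with $\hat A\nabla\phi=\Phi$ and $\hat Aq=\Psi$. For $u=e^{i\xi x_1}\phi$ we get $\hat A\nabla u=e^{i\xi x_1}(\Phi+i\xi\Psi)$. By (\ref{div}),
\[
-\operatorname{div}\hat A\nabla u=(\lambda_*+\xi^2)u\quad\text{in }\R^d,\qquad\xi\in\R,
\]
whatever the coefficients outside the tube.

The first band of $\A^0$ is an interval $[0,c]$ with $c>0$, because $0$ is a Floquet eigenvalue only at zero quasi-momentum. Let $b(x_1)$ be the piecewise linear interpolation of the points $b_j$. Transport the form with matrix $c\lambda_*^{-1}\hat A$ by the volume-preserving shear $x\mapsto(x_1,x'+b(x_1))$. Use it in the sheared tube for $x_1>0$, and keep $A^0$ elsewhere.

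The cell $(j,a')$ is determined by $a'-b_j$ and $b_{j+1}-b_j$. These are functions of $a'-j\alpha$ with polyhedral level sets, so the waveguide is straight. Cutting off the transported waves in $x_1$ gives singular Weyl sequences at every $\lambda\ge c$.
\end{proof}

For instance, the periodic medium may consist of eight uncoupled copies of the one in Section \ref{s51}, which has a gap.

\section{Generalizations and limitations}\label{s6}

\subsection{Joints and boundary conditions}

By Lemma \ref{loc}, changing finitely many cells does not affect the essential spectrum. For finitely many branches with distinct directions, the same lemma shows that the essential spectrum is the union of those of the branches. Theorems \ref{thF} and \ref{thM} therefore cover $\mathsf V$-, $\mathsf X$-, $\mathsf Y$- and $\mathsf Z$-shaped joints, as in \cite{CNT}, at arbitrary angles. Dirichlet conditions on some of the holes change only the space $V$.

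\subsection{What remains open}

Theorem \ref{thM} uses the finiteness of the set of cell types, through (\ref{count}) and Lemma \ref{path}. We do not claim it for a perturbation which cuts through the cells at an irrational angle. If such a perturbation of the coefficients is bounded and uniformly continuous, it is a uniform limit of perturbations with finitely many types. Its essential spectrum is then the limit of the corresponding sets (\ref{new}), by norm resolvent convergence.

Theorem \ref{thB} relies on the failure of unique continuation. We do not know whether $\mathcal O$ can be non-empty for a scalar equation in the plane at an irrational slope.

\end{document}
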